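\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\qed}{\ \ \mbox{\rule{8pt}{8pt}}\par\medskip}
\newcommand{\proof}{\noindent{\bf Proof: }}
\newcommand{\ot}{\otimes}
\newcommand{\ra}{\longrightarrow}
\newcommand{\la}{\lambda}
\newcommand{\pe}{{\cal P}}
\newcommand{\DP}{{\cal DP}}
\newcommand{\Sc}{{\cal S}}
\newcommand{\bC}{{\bf C}}
\newcommand{\bK}{{\bf K}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\RInd}{RInd}
\DeclareMathOperator{\hgt}{ht}
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{fact}[prop]{Fact}
\title{Affine strict polynomial functors,\\ ribbons and formality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We extend Cha\l upnik's affine adjunction from the Frobenius twisted part of the derived category of strict polynomial functors to all layers of its Steinberg filtration. We prove that the affine derived Kan extension of every Schur functor is a genuine affine functor, that its homogeneous parts have good filtrations, and that its character is a Lascoux--Leclerc--Thibon polynomial. This determines the Ext--groups from twisted Weyl functors to Schur functors, for all diagrams and all primes.
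\end{abstract}

\section{Introduction}
This paper is about the Frobenius twist in the category $\pe_n$ of strict polynomial functors of degree $n$ over a field $k$ of characteristic $p>0$. Precomposition with $I^{(1)}$ induces a functor $\bC:\DP_d\ra\DP_{pd}$ between derived categories, with a right adjoint $\bK^r$ [C2]. Cha\l upnik introduced affine strict polynomial functors, which are defined on free modules over $A=\Ext^*(I^{(1)},I^{(1)})$. His main theorem [C3, Th.~5.1] gives a full embedding $\bC^{af}:\DP_d^{af}\ra\DP_{pd}$ of their derived category, with a right adjoint $\bK^{af}$, such that
\[\bC\simeq\bC^{af}\circ z^*,\qquad \bK^r\simeq t^*\circ\bK^{af}.\]
Here $z^*$ and $t^*$ extend and restrict scalars. The sequel [C4] passes to iterated twists and studies Serre duality.

These results leave two questions open. They describe only the subcategory generated by twisted functors. They also do not compute $\bK^{af}$ on the Schur functors $S_\la$, which were the main motivation. It is announced in [C3, Sect.~6] that $\bK^{af}(S_\la)$ is an affine functor attached to the $p$--quotient of $\la$. We know of no proof of this. The corresponding Ext--groups were found in [C1] when the quotient consists of a single diagram.

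Our main result, Theorem 5.2, addresses both questions. For every decomposition $n=a+pd$ we embed into $\DP_n$ the derived category of affine functors of degree $d$ with an action of the symmetric group $\Sigma_a$. These embeddings are mutually orthogonal and form part of a recollement. Their right adjoints identify all the layers of the filtration of the bounded derived category given by Steinberg's tensor product theorem. The adjunction of [C3] is the case $a=0$. We then show that $\bK^{af}(S_\la)$ is isomorphic to its cohomology and that this cohomology has a good filtration. The multiplicities are given by the case $\mu=\emptyset$ of the formula
\[\sum_j q^j\dim\Ext^j(W_\mu\ot W_\nu^{(1)},S_\la)=\langle{\cal G}_{\la/\mu}(q),s_\nu\rangle ,\]
which we prove for all partitions $\la,\mu,\nu$ and all $p$. Here $W$ denotes Weyl functors, and ${\cal G}_{\la/\mu}$ is the generating function of $p$--ribbon tableaux from [LLT].

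A formula of this kind is to be expected. Leclerc and Thibon [LT] identified its right hand side, for $\mu=\emptyset$, with a parabolic Kazhdan--Lusztig polynomial. For $GL_m$ with $p>m$, the cohomology of induced modules over the Frobenius kernel was computed in [AJ], [KLT]. Parshall and Scott [PS] obtained further good filtrations of Ext--groups over the Frobenius kernel, for large primes satisfying Lusztig's character formula. These results reach only diagrams with fewer than $p$ rows, whereas the functor category requires all diagrams.

Let us describe the two ideas of the proof. First, Bott's theorem holds in characteristic $p$ for a weight obtained from a dominant one by adding $p$ to a single entry. This gives the Ext--groups for tensor powers of $I^{(1)}$ a basis indexed by standard ribbon tableaux. A leading term argument, like Priddy's proof that PBW algebras are Koszul, then leads from tensor powers to all Schur functors. Second, $\pe_n$ inherits a grading from $k\Sigma_n$. We show that tensoring with twisted functors respects this grading, and that it is proportional to the cohomological grading on the relevant Ext--groups. Formality follows by Deligne's purity argument.

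Section 2 collects the facts we use. Section 3 contains the computation with ribbons, and Section 4 the formality theorem. The main theorem is proved in Section 5. In Section 6 we give an example and say what remains open.

\section{Ordinary and affine strict polynomial functors}
We write $L:=I^{(1)}$ and $F^{(1)}:=F\circ L$, and we denote the Kuhn dual by $F^{\#}$. Schur functors are indexed so that $S_{(n)}=S^n$, and $W_\la:=S_\la^{\#}$. For a composition $\alpha$ we have the tensor products $\Gamma^\alpha,\Lambda^\alpha,S^\alpha$ of divided, exterior and symmetric powers. A functor is {\em good} if it has a filtration by Schur functors, and {\em tilting} if it is a summand of a sum of functors $\Lambda^\alpha$. By [FS], $A=\Ext^*(L,L)=k[x]/x^p$ with $x$ of degree $2$.

\begin{fact}\mbox{}
\begin{enumerate}
\item {\rm [FS], [D].} $\pe_n$ is a highest weight category with standard objects $W_\la$ and costandard objects $S_\la$. It has finite homological dimension. The $\Gamma^\alpha$ are projective generators and the $S^\alpha$ are injective cogenerators. For $m\geq n$, evaluation on $k^m$ identifies its Ext--groups with those of rational $GL_m$--modules.
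\item {\rm [D], [J, II.4.16].} $F$ is good if and only if $\Ext^1(W_\nu,F)=0$ for all $\nu$, and then the higher Ext--groups vanish too. The same criterion holds for finite dimensional $GL_m$--modules. The tilting functors are the projective objects of the exact category of good functors, and every good functor has a finite resolution by them.
\item {\rm [FFSS], [ABW].} $\Ext^*(F\ot F',G)\simeq\Ext^*(F\boxtimes F',G(-\oplus-))$, and Ext--groups of bifunctors satisfy the K\"unneth formula. The bifunctor $S_\la(V\oplus V')$ has a filtration with quotients $S_\mu(V)\ot S_{\la/\mu}(V')$, one for each $\mu\subset\la$.
\item {\rm [C2], [T1].} $\Ext^*(F^{(1)},G^{(1)})\simeq\Ext^*(F,G(-\ot A))$ as graded spaces.
\end{enumerate}
\end{fact}
Part 3 and the Kuhn duality give
\begin{equation}\label{skew}
\Ext^*(F,S_{\la/\mu})\simeq\Ext^*(W_\mu\ot F,S_\la)\simeq\Ext^*(W_\la,S_\mu\ot F^{\#}).
\end{equation}

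Put $U=k^d$, and let
\[\Sc_d:=\Gamma^d(\End U)\subset\Sc_d^{af}:=\Gamma^d(\End(U)\ot A).\]
We identify $\pe_d$ with the category of finite dimensional $\Sc_d$--modules. Likewise, affine strict polynomial functors of degree $d$ are graded $\Sc_d^{af}$--modules [C3, Prop.~2.5]. We let $\DP_d$ and $\DP_d^{af}$ be the derived categories of all DG modules over these algebras. Unlike [C3], we impose no finiteness conditions on them. The functor $t^*$ is restriction to $\Sc_d$, and its left adjoint is $z^*F=F(U\ot A)$.

Throughout the paper
\[T:=(U^*\ot L)^{\ot d},\qquad P:=T^{\Sigma_d}=\Gamma^d(U^*\ot L).\]
Thus $\bK^r={\rm RHom}(P,-)$. The following computation is known [C3, Prop.~4.1]. We recall the argument because we need the maps occurring in it.

\begin{prop}
The algebra $\Ext^*(P,P)$ is opposite to $\Sc_d^{af}$. The inclusion $\iota:P\ra T$ induces an injection and a surjection
\[\Ext^*(P,P)\hookrightarrow\Ext^*(P,T)\twoheadleftarrow\Ext^*(T,T).\]
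\end{prop}
\proof Let $E=\End(U^*)\ot A$. Since $L$ is additive, Fact 2.1.3 shows that $\Ext^*(T,T)=E^{\ot d}\rtimes\Sigma_d$ and that $f\mapsto f\iota$ maps $E^{\ot d}$ isomorphically onto $\Ext^*(P,T)$. By Fact 2.1.4 the functor $G\mapsto\Ext^*(P,G^{(1)})$ is concentrated in even degrees, so it is exact. Hence $\iota$ identifies $\Ext^*(P,P)$ with $\Ext^*(P,T)^{\Sigma_d}=\Gamma^d(E)$. The class $\bar f$ corresponding to $f\in\Gamma^d(E)$ is characterized by $\iota\bar f=f\iota$. Therefore this identification is multiplicative.\qed

We also need a parity criterion for good filtrations.

\begin{lem}
Let $Y$ be a bounded below complex over $\pe_d$, and let $\epsilon\in{\bf Z}/2$. Suppose that $\Hom(W_\nu,Y[j])=0$ for all $\nu$ and all $j\not\equiv\epsilon$. Then every $H^jY$ is good, and it contains $S_\nu$ with multiplicity $\dim\Hom(W_\nu,Y[j])$. The same holds for complexes of $GL_m$--modules with finite dimensional cohomology groups.
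\end{lem}
\proof Let $H=H^jY$ be the lowest nonzero cohomology. Then $\Hom(W_\nu,H)=\Hom(W_\nu,Y[j])$. This is nonzero for some $\nu$, so $j\equiv\epsilon$. The group $\Ext^1(W_\nu,H)$ embeds into $\Hom(W_\nu,Y[j+1])=0$, so $H$ is good. Consequently $\Hom(W_\nu,Y[i])=\Hom(W_\nu,(\tau^{>j}Y)[i])$ for $i>j$, and we can repeat the argument with $\tau^{>j}Y$.\qed

\section{Counting ribbons}
In this section we work with $GL_m$, for arbitrary $m$. Let $V=k^m$, with basis $e_1,\ldots,e_m$ of weights $\varepsilon_1,\ldots,\varepsilon_m$. Let $B$ be the group of lower triangular matrices, and let $\Delta(\la)$, $\nabla(\la)$ be the Weyl and induced modules.

The {\em beads} of a dominant weight $\mu$ are the integers $b_i=\mu_i-i$, so that $b_1>\cdots>b_m$. The {\em move at $i$} is allowed if $b_i+p$ is not a bead. It replaces $b_i$ by $b_i+p$, which after reordering gives the beads of a new dominant weight. Its {\em height} is the number of beads strictly between $b_i$ and $b_i+p$. For partitions, a move of height $h$ adds a $p$--ribbon with $h+1$ rows.

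A {\em path} from $\mu$ to $\la$ is a sequence of $d$ allowed moves, where $pd=|\la|-|\mu|$. We record it by the word $w=(i_1,\ldots,i_d)$ of the indices at which the moves are made, and we write $\hgt(w)$ for the sum of the heights. The path has an {\em ascent} at $j$ if $i_j<i_{j+1}$. This means that the $(j+1)$--st move starts at a smaller integer than the $j$--th.

Moves never change the order of the beads within a residue class modulo $p$. Hence all paths from $\mu$ to $\la$ induce the same bijection between their beads, namely the one which preserves residues and the order within each class. Viewed as a permutation of $\{1,\ldots,m\}$, it has sign $(-1)^{\hgt(w)}$. We denote its parity by $\epsilon(\la,\mu)$. If no such bijection exists, we put $\epsilon(\la,\mu)=0$.

For a composition $\alpha$ of $d$, let $J(\alpha)$ be the set of $j$ such that $j$ and $j+1$ lie in the same block of $\alpha$. Paths with no ascent in $J(\alpha)$ are the semistandard ribbon tableaux of weight $\alpha$. The polynomial of [LLT], with $q$ recording twice the spin, is the symmetric function ${\cal G}_{\la/\mu}(q)$ such that
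\[\langle{\cal G}_{\la/\mu}(q),h_\alpha\rangle=\sum_w q^{\hgt(w)},\]
where the sum runs over these paths. We put $c^\nu_{\la/\mu}(q):=\langle{\cal G}_{\la/\mu}(q),s_\nu\rangle$.

Now fix a dominant weight $\la$. For a $B$--module $M$ put
\[E_\mu(M):=\Ext^*_B(\Delta(\la),\mu\ot M^{(1)}).\]
If $M$ is a $GL_m$--module, Kempf's vanishing theorem identifies this with $\Ext^*_{GL_m}(\Delta(\la),\nabla(\mu)\ot M^{(1)})$. Let $Q_i\supset B$ be the parabolic subgroup with Levi factor $GL_i\times GL_1^{m-i}$.

\begin{lem}
Let $\mu$ be dominant and let $M$ be a $Q_i$--module. If the move at $i$ is not allowed, then $E_\mu(\varepsilon_i\ot M)=0$. If it has height $h$ and leads to $\tau$, then $E_\mu(\varepsilon_i\ot M)\simeq E_\tau(M)[-h]$, naturally in $M$.
\end{lem}
\proof By the tensor identity, it suffices to show that $\RInd_B^{Q_i}(\mu+p\varepsilon_i)$ is $0$ in the first case and $\RInd_B^{Q_i}(\tau)[-h]$ in the second.

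Let $\beta$ be a simple root, $\chi$ a weight, and $c=\langle\chi+\rho,\beta^\vee\rangle$. Derived induction to the minimal parabolic subgroup of $\beta$ kills $\chi$ if $c=0$. If $-p\leq c<0$, it takes isomorphic values on $\chi$ and on $(s_\beta\cdot\chi)[-1]$, see [J, II.5.2--5.3].

Take $\rho=(-1,\ldots,-m)$. Then $\mu+p\varepsilon_i+\rho=(b_1,\ldots,b_i+p,\ldots,b_m)$. Move the entry $b_i+p$ to the left past the smaller entries, one at a time. Each of these entries exceeds $b_i$, so $-p<c<0$ at every step. Either we arrive next to an equal entry, or we reach $\tau+\rho$ after $h$ steps. All the roots used belong to the Levi factor of $Q_i$, so transitivity of induction finishes the proof.\qed

For $J=J(\alpha)$ let $\Lambda_J:=\Lambda^\alpha(V)$, embedded into $V^{\ot d}$ by antisymmetrization. Write $\Lambda_J=\Lambda^a(V)\ot\Lambda'$, where $a\geq1$ is the size of the first block. Put
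\[V_i:=\langle e_i,\ldots,e_m\rangle,\qquad \Lambda_{J,i}:=\Lambda^a(V_i)\ot\Lambda'.\]
The $\Lambda_{J,i}$ form a decreasing filtration of $\Lambda_J$ by $B$--submodules. In a space with a basis indexed by words, the {\em leading word} of a nonzero vector is the lexicographically least word occurring in it.

\begin{prop}
The space $E_\mu(V^{\ot d})$ has a basis $v_w$ indexed by the paths of length $d$ from $\mu$ to $\la$, with $v_w$ of degree $\hgt(w)$, which has the following property. For $d\geq1$ and all $J,i$, the map $E_\mu(\Lambda_{J,i})\ra E_\mu(V^{\ot d})$ is injective. The leading words in its image are exactly the paths with $i_1\geq i$ and with ascents at all points of $J$.
\end{prop}
\proof We use induction on $d$, for all $\mu$ at once. For $d=0$ we have $\Ext^*(\Delta(\la),\nabla(\mu))$, which is $k$ if $\la=\mu$ and $0$ otherwise.

Let $d\geq1$. Then
\[\Lambda_{J,i}/\Lambda_{J,i+1}=\varepsilon_i\ot M_{J,i},\qquad M_{J,i}:=\Lambda^{a-1}(V_{i+1})\ot\Lambda'.\]
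In particular $M_{\emptyset,i}=V^{\ot d-1}$. On these quotients the inclusion $\Lambda_J\subset V^{\ot d}$ induces the inclusion $M_{J,i}\subset V^{\ot d-1}$, which is a map of $Q_i$--modules. Let $J'=\{j-1: j\in J,\ j\geq2\}$. Then $M_{J,i}=\Lambda_{J',i+1}$ if $1\in J$, and $M_{J,i}=\Lambda_{J'}$ otherwise.

By Lemma 3.1, the map
\begin{equation}\label{gr}
E_\mu(\varepsilon_i\ot M_{J,i})\ra E_\mu(\varepsilon_i\ot V^{\ot d-1})
\end{equation}
is a map between zero spaces if the move at $i$ is not allowed. Otherwise it is the map $E_\tau(M_{J,i})\ra E_\tau(V^{\ot d-1})$, shifted by $h$. By induction, (\ref{gr}) is injective. Its target has a basis indexed by the paths $w=(i,w')$, placed in degrees $\hgt(w)$. The leading words in its image are those for which $w'$ has ascents on $J'$ and, if $1\in J$, begins with an index greater than $i$. These are exactly the $w$ with ascents on $J$.

All the degrees $\hgt(w)$ have parity $\epsilon(\la,\mu)$. Hence the long exact sequences of the filtration break into short exact ones. So the spaces $E_\mu(\Lambda_{J,i})$ filter $E_\mu(\Lambda_J)$, and the filtered map to $E_\mu(V^{\ot d})$ induces the injections (\ref{gr}) on the quotients. It remains to choose for $v_{(i,w')}$ a homogeneous lift of $v_{w'}$ to $E_\mu(\Lambda_{\emptyset,i})$.\qed

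\begin{theo}
For all dominant weights $\la,\mu$ of $GL_m$ and all partitions $\nu$,
\[\sum_jq^j\dim\Ext^j_{GL_m}(\Delta(\la),\nabla(\mu)\ot S_\nu(V)^{(1)})=c^\nu_{\la/\mu}(q).\]
In particular these groups vanish unless $j\equiv\epsilon(\la,\mu)$.
\end{theo}
\proof Let $d=|\nu|$. We may assume $pd=|\la|-|\mu|$, since otherwise both sides vanish. We begin with an observation about words.

Let $N$ be a space with a basis indexed by words of length $d$. Suppose we are given subspaces $N_{J'}\subset N$ for $J'\subset J$, decreasing in $J'$, such that the leading words of $N_{J'}$ are exactly the basis words with ascents on $J'$. Form the complex with terms $\bigoplus_{|J'|=s}N_{J'}$, whose differential is the alternating sum of the inclusions. Filter it by leading words. The quotient belonging to $w$ is the augmented chain complex of the simplex whose vertices are the ascents of $w$ in $J$. Hence the complex is exact for $s>0$, and its homology at $s=0$ has a basis indexed by the words with no ascent in $J$.

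Take $J=J(\alpha)$. Applied to the monomial basis of $V^{\ot d}$, the observation shows that the sums $\bigoplus_{|J'|=s}\Lambda_{J'}$ form a tilting resolution of $S^\alpha$. Applied to the basis of Proposition 3.2, it shows that this resolution stays exact in positive degrees after applying $E_\mu$.

For a good functor $F\in\pe_d$ with a finite tilting resolution $F_\bullet$, let ${\cal L}_s(F)$ be the $s$--th homology of $E_\mu(F_\bullet(V))$. By Fact 2.1.2 the ${\cal L}_s$ are left derived functors on the exact category of good functors. We have just shown that they vanish on injective functors for $s>0$. Now embed a good $F$ into an injective functor. The cokernel $F'$ is good, and ${\cal L}_s(F)\simeq{\cal L}_{s+1}(F')$ for $s>0$. Induction on the injective dimension gives ${\cal L}_s(F)=0$ for all good $F$ and all $s>0$.

The spectral sequence of the resolution therefore collapses, and $E_\mu(F(V))={\cal L}_0(F)$. This is a quotient of $E_\mu(F_0(V))$, so by Proposition 3.2 it lives in degrees of parity $\epsilon(\la,\mu)$. It follows that the Poincar\'e polynomial of $E_\mu(F(V))$ is additive on short exact sequences of good functors. It is thus a linear function of the character of $F$. For $F=S^\alpha$, of character $h_\alpha$, the observation shows that it equals $\langle{\cal G}_{\la/\mu}(q),h_\alpha\rangle$. Since the $h_\alpha$ span the symmetric functions of degree $d$, the theorem follows.\qed

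We record a consequence for the first Frobenius kernel $G_1$ of $GL_m$. For $\la=0$ and $p>m$ it is contained in [AJ], [KLT].

\begin{cor}
For all $p$, all $j$ and all dominant $\la,\mu$, the $GL_m$--module $\Ext^j_{G_1}(\Delta(\la),\nabla(\mu))^{(-1)}$ has a good filtration. It is zero unless $j\equiv\epsilon(\la,\mu)$.
\end{cor}
\proof Let $Y={\rm RHom}_{G_1}(\Delta(\la),\nabla(\mu))^{(-1)}$. For a dominant weight $\nu$ write $\Delta(\nu)^*=S_\kappa(V)\ot\det^{-c}$, and put $\mu'=\mu-(pc,\ldots,pc)$. Then
\[\Hom(\Delta(\nu),Y[j])=\Ext^j_{GL_m}(\Delta(\la),\nabla(\mu')\ot S_\kappa(V)^{(1)}).\]
Since $\epsilon(\la,\mu')=\epsilon(\la,\mu)$, Theorem 3.3 and Lemma 2.3 apply.\qed

\section{Gradings and formality}
The aim of this section is to prove that ${\rm RHom}(P,P)$ is a formal DG algebra and that ${\rm RHom}(P,S_\la)$ is a formal module over it. The first statement is asserted in [C3, Th.~4.2]. We could not verify that the chain map constructed there is strictly multiplicative, and we need the modules in any case. So we give an independent proof.

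We start from the grading of $k\Sigma_n$ discovered by Brundan and Kleshchev [BK] and by Rouquier [R], in a normalization adapted to divided powers. Gradings on Schur algebras were derived from it in [Ar], [SW].

Let $s_j=(j,j+1)$, and let $\omega_j=\sum_{i<j}(i,j)$ be the Jucys--Murphy elements. Their eigenvalues lie in ${\bf F}_p$. Let $e_j(i)$ be the idempotent of the generalized $i$--eigenspace of $\omega_j$, and let $y_j$ be the nilpotent part of $\omega_j$. For $i,i'\in{\bf F}_p$ write
\[\frac{1+(i+y)-(i'+y')}{(i'+y')-(i+y)}=u_{ii'}(y,y')\,(y-y')^{c(i,i')},\]
where $u_{ii'}$ is an invertible power series. Here $c(i,i')$ is $1$ if $i'=i+1$, is $-1$ if $i'=i$, and is $0$ otherwise. Put
\[\psi_j(i,i'):=u_{ii'}(y_j,y_{j+1})^{-1}e_j(i)e_{j+1}(i')(s_j-1).\]
We call $e_j(i)$, $y_j$, $\psi_j(i,i')$ the {\em generators of index $j$}. Together they generate $k\Sigma_n$.

\begin{prop}
The algebra $k\Sigma_n$ has a grading in which $e_j(i)$, $y_j$ and $\psi_j(i,i')$ have degrees $0$, $1$ and $c(i,i')$.
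\end{prop}
\proof We have $k\Sigma_n=H/(\omega_1)$, where $H$ is the degenerate affine Hecke algebra, with $\omega_{j+1}=s_j\omega_js_j+s_j$. It acts faithfully on $k[\omega_1,\ldots,\omega_n]$ by
\[s_j-1=\frac{1+\omega_j-\omega_{j+1}}{\omega_{j+1}-\omega_j}\,(1-\pi_j),\]
where $\pi_j$ exchanges $\omega_j$ and $\omega_{j+1}$. Complete $H$ over its centre, the ring of symmetric polynomials, at the images of the points of ${\bf F}_p^n$. This does not change the quotient $H/(\omega_1)$. By flatness, the completion $\widehat H$ acts faithfully on the sum of copies of $k[[y_1,\ldots,y_n]]$ indexed by ${\bf F}_p^n$. In this representation $\psi_j(i,i')$ acts as
\[(y_j-y_{j+1})^{c(i,i')}e_j(i)e_{j+1}(i')(1-\pi_j).\]

Thus all the generators preserve the sum ${\cal O}$ of the polynomial rings $k[y_1,\ldots,y_n]$, and they are homogeneous of the stated degrees. They generate a graded subalgebra $H'\subset\End_{\cal Z}({\cal O})$, where ${\cal Z}=k[y_1,\ldots,y_n]^{\Sigma_n}$. It is a finite ${\cal Z}$--module, and $\widehat H=\widehat{\cal Z}\ot_{\cal Z}H'$. The augmentation ideal of ${\cal Z}$ acts nilpotently on $k\Sigma_n$. So $k\Sigma_n$ is the quotient of $H'$ by the ideal generated by a power of this augmentation ideal, by $y_1$, and by the $e_1(i)$ with $i\neq0$. This ideal is homogeneous.\qed

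The left ideal $k\Sigma_n(s_j-1)$ is generated by the $\psi_j(i,i')$. Hence the left ideals
\[{\mathfrak a}_\alpha:=\sum_{j\in J(\alpha)}k\Sigma_n(s_j-1)\]
are homogeneous. Identify $k\Sigma_n$ with $\End(I^{\ot n})$. Then $\Gamma^\alpha\subset I^{\ot n}$ is the subfunctor annihilated by ${\mathfrak a}_\alpha$. Since $I^{\ot n}$ is injective,
\begin{equation}\label{hom}
\Hom(\Gamma^\alpha,\Gamma^\beta)=\{g\in k\Sigma_n/{\mathfrak a}_\alpha:\ {\mathfrak a}_\beta g=0\}.
\end{equation}
So the endomorphism algebra of the projective generator $\bigoplus_\alpha\Gamma^\alpha$ is graded. A {\em graded object} of $\pe_n$ is a graded module over this algebra. Each $\Gamma^\alpha$, including $I^{\ot n}$, is tautologically graded. The Ext--groups between graded objects carry a second grading, which we call {\em internal}.

A {\em lift} of an exact functor $\Phi:\pe_n\ra\pe_{n'}$ assigns a grading of $\Phi(F)$ to each graded $F$, in such a way that $\Phi$ preserves internal degrees of morphisms. It then preserves internal degrees of Ext--classes too.

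\begin{lem}\mbox{}
\begin{enumerate}
\item A grading of $\Phi(I^{\ot n})$ which makes it a graded $k\Sigma_n$--module extends to a lift of $\Phi$.
\item Suppose that a natural transformation between lifted exact functors has internal degree $w$ on $I^{\ot n}$. Then it has internal degree $w$ on every graded object. In particular, two lifts which agree on $I^{\ot n}$ are equal.
\end{enumerate}
\end{lem}
\proof By exactness, $\Phi(\Gamma^\alpha)$ is the part of $\Phi(I^{\ot n})$ annihilated by ${\mathfrak a}_\alpha$, so it is a graded subobject. By (\ref{hom}), homogeneous maps $\Gamma^\alpha\ra\Gamma^\beta$ are restrictions of homogeneous elements of $k\Sigma_n$. So $\Phi$ preserves their degrees. Any graded $F$ has a graded presentation by sums of shifts of the $\Gamma^\alpha$, and we grade $\Phi(F)$ as the resulting cokernel. Homogeneous maps lift to presentations. Hence this grading is independent of the presentation and defines a lift. Part 2 follows by passing in the same way to the subobjects $\Phi(\Gamma^\alpha)$ and then to quotients of their sums.\qed

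The next proposition is the main point of this section. It rests on the fact that tensoring with a twisted functor commutes with the Jucys--Murphy operators. This fact also underlies the twisted Heisenberg action of [HY].

\begin{prop}
There is a grading of $Z\ot F$, defined whenever $Z$ and $F$ are graded and $Z$ is a Frobenius twist, with the following properties. The tensor product preserves internal degrees of morphisms in each variable. If $Z'$ is another graded twist, then $(Z\ot Z')\ot F=Z\ot(Z'\ot F)$ as graded objects.
\end{prop}
\proof The inclusion $k\Sigma_a\subset k\Sigma_{a+b}$ takes generators to generators, so it is graded. By Lemma 4.2, the tautological grading of $I^{\ot a+b}$ defines a lift of the functor $-\ot I^{\ot b}$ on $\pe_a$, and
\begin{equation}\label{ass}
(F\ot I^{\ot b})\ot I^{\ot c}=F\ot I^{\ot b+c}
\end{equation}
as graded objects.

Let $\Omega_F$ be the endomorphism of $F\ot I$ given on $F(V)\ot V$ by $\sum_{r,s}E_{rs}\ot E_{sr}$, where the matrix units $E_{rs}$ act as elements of the Lie algebra ${\mathfrak{gl}}(V)$. It is natural in $F$, and $\Omega_{I^{\ot a}}=\omega_{a+1}$. Therefore the elements $\omega_j,s_j\in k\Sigma_{a+b}$ with $j>a$ extend to natural endomorphisms of $-\ot I^{\ot b}$. So do the generators of index $j>a$, which are polynomials in them. By Lemma 4.2.2, these generators act on $F\ot I^{\ot b}$ with the degrees of Proposition 4.1, for every graded $F\in\pe_a$.

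Now take $F=Z$, a twist. The Lie algebra acts trivially on $Z(V)$. Hence $\omega_{a+j}$ and $s_{a+j}$ act on $Z\ot I^{\ot b}$ as $1\ot\omega_j$ and $1\ot s_j$. It follows that $Z\ot I^{\ot b}$ is a graded $k\Sigma_b$--module, and Lemma 4.2.1 gives a lift of $Z\ot-$.

A homogeneous map $f:Z\ra Z'$ induces a map $f\ot1$ of the same degree on $I^{\ot b}$, hence on every graded $F$. Next, $Z\ot(F\ot I^{\ot c})=(Z\ot F)\ot I^{\ot c}$ as graded objects. Indeed, by Lemma 4.2.2 it suffices to check this for $F=I^{\ot b}$, where it is (\ref{ass}). Taking $F=Z'$ gives the required associativity when the last factor is $I^{\ot c}$. Lemma 4.2.2 then gives it in general.\qed

The augmentation ideal ${\mathfrak a}_{(p)}$ is homogeneous, so $S^p$ is a graded quotient of $I^{\ot p}$. We grade $L$ as the image of the composite $\Gamma^p\ra I^{\ot p}\ra S^p$. By Proposition 4.3, the powers $L^{\ot d}$ are then graded unambiguously. We define the {\em defect} of an element of cohomological degree $j$ and internal degree $w$ to be $j+2w$.

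\begin{prop}
The algebra $\Ext^*(L^{\ot d},L^{\ot d})=A^{\ot d}\rtimes\Sigma_d$ is concentrated in defect $0$.
\end{prop}
\proof We first show that the transposition $s$ of $L\ot L$ has internal degree $0$. If it does not, the two--dimensional algebra $\End(L\ot L)$ contains a nonzero element $u$ of degree $w\neq0$. Then $u^2=0$. So $p=2$, and we may take $u=1+s$. The endomorphisms $u_1=u\ot1$ and $u_2=1\ot u$ of $L^{\ot3}$ have degree $w$, and the braid relation reads
\[u_1+u_2u_1u_2=u_2+u_1u_2u_1.\]
Its component of degree $w$ says that $u_1=u_2$, which is false. Hence $s$ has degree $0$, and by Proposition 4.3 so does every element of $\Sigma_d$.

Next we show that $x\in\Ext^2(L,L)$ has internal degree $-1$. Let $N\in k\Sigma_p$ be the sum of all permutations. It induces the middle map of the exact sequence
\[0\ra L\ra S^p\stackrel{N}{\ra}\Gamma^p\ra L\ra0.\]
This sequence represents a nonzero multiple of $x$, because $S^p$ is injective and $\Gamma^p$ is indecomposable. The two outer maps have degree $0$.

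Since $\omega_jN=(j-1)N$, we have $y_jN=0$ and $eN=N$ for $e=\prod_je_j(j-1)$. Jucys' formula $N=\prod_{j=1}^p(1+\omega_j)$ now gives
\[N=ey_p\prod_{j<p}(j+y_j).\]
The last product is invertible and acts on $N$ by a scalar. So $N$ is a nonzero multiple of $ey_p$ and has degree $1$. Hence the extension has internal degree $-1$.

Finally, $A^{\ot d}\rtimes\Sigma_d$ is generated by $\Sigma_d$ and by the image of $x$ under the lifted functor $L^{\ot d-1}\ot-$. All these elements have defect $0$.\qed

The functor $T$ is a sum of copies of $L^{\ot d}$, and $\Sigma_d$ acts on it in internal degree $0$. So $P$ is a graded subobject of $T$, and the right action of $\Sc_d$ on $P$ has internal degree $0$.

Choose a finite resolution $X\ra P$ by graded objects which are projective in $\pe_{pd}$ and carry a compatible right action of $\Sc_d$ of internal degree $0$. For example, truncate a graded projective bimodule resolution. Let
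\[R:=\Hom^\bullet(X,X)^{op}.\]
We have a map $\Sc_d\ra R$, and $H^*(R)=\Sc_d^{af}$ by Proposition 2.2.

\begin{theo}
There is a DG subalgebra $R'\subset R$, containing the image of $\Sc_d$, and quasi--isomorphisms of DG algebras under $\Sc_d$
\[R\longleftarrow R'\ra\Sc_d^{af}.\]
For every partition $\la$ of $pd$, the DG $R'$--module $\Hom^\bullet(X,S_\la)$ is quasi--isomorphic to $\Ext^*(P,S_\la)$, on which $R'$ acts through $\Sc_d^{af}$.
\end{theo}
\proof By Propositions 4.4 and 2.2, both $\Ext^*(P,T)$ and $H^*(R)$ are concentrated in defect $0$. The differential of $R$ raises the defect by one. Let $R'$ be spanned by the elements of negative defect and the cycles of defect $0$. It is a DG subalgebra. The inclusion into $R$ and the projection onto $H^*(R)$ are quasi--isomorphisms.

The functor $W_\la$ is the largest quotient of $\Gamma^\la$ with all weights $\leq\la$, so it is graded. Dually, $S_\la$ is graded. We normalize the gradings so that $\Hom(W_\la,S_\la)$ has internal degree $0$. We claim that $\Ext^*(P,S_\la)$ is concentrated in a single defect.

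The $S_\la$ form a full exceptional sequence, and their shifts generate the bounded derived category of graded objects. So $L^{\ot d}$ is an iterated extension of objects $N_\la\ot S_\la$, one for each $\la$, where the $N_\la$ are bigraded spaces. Applying $\Ext^*(W_\la,-)$ identifies $N_\la$ with $\Ext^*(W_\la,L^{\ot d})$. We obtain a spectral sequence respecting internal degrees
\[\bigoplus_\la\Ext^*(P,S_\la)\ot\Ext^*(W_\la,L^{\ot d})\ \Longrightarrow\ \Ext^*(P,L^{\ot d}).\]

We have $\Ext^*(P,S_\la)=\Ext^*(W_\la,P^{\#})$, and $P^{\#}$ is the twist of a good functor. By Theorem 3.3, both factors indexed by $\la$ live in degrees of parity $\epsilon(\la,\emptyset)$. Hence the spectral sequence degenerates. Its abutment has defect $0$, and therefore so does each summand on the left. If $\Ext^*(P,S_\la)\neq0$, then there is a path from $\emptyset$ to $\la$, and the second factor is nonzero by Proposition 3.2. Tensoring with one nonzero bihomogeneous element of that factor shows that $\Ext^*(P,S_\la)$ has a single defect $\delta$.

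Now let $M'\subset\Hom^\bullet(X,S_\la)$ be spanned by the elements of defect less than $\delta$ and the cycles of defect $\delta$. It is an $R'$--submodule. Its inclusion and its projection onto $\Ext^*(P,S_\la)$ are quasi--isomorphisms of $R'$--modules.\qed

\section{The affine derived Kan extensions}
Fix $n$, and let $a$ run through the non--negative integers such that $n=a+pd$ for some $d\geq0$. Let $\DP^{af}_{a,d}$ be the derived category of DG modules over $k\Sigma_a\ot\Sc_d^{af}$. Theorem 4.5 identifies it with the derived category of $k\Sigma_a\ot R$. The complex $X_a:=I^{\ot a}\ot X$ is a right module over the latter algebra. So it defines an adjoint pair [K, Sect.~6]
\[\bC_a^{af}:=X_a\ot^{\bf L}_{k\Sigma_a\ot R}-\ :\DP_{a,d}^{af}\ra\DP_n,\]
\[\bK_a^{af}:=\Hom^\bullet(X_a,-):\DP_n\ra\DP_{a,d}^{af}.\]
For $a=0$ this is the construction of [C3]. For $d=0$ the functor $\bK_a^{af}$ is the classical exact functor $\sigma G:=\Hom(I^{\ot a},G)$ from $\pe_a$ to $k\Sigma_a$--modules.

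By Steinberg's tensor product theorem, each simple object of $\pe_n$ can be written uniquely as $G\ot F^{(1)}$, with $F,G$ simple and $G$ $p$--restricted. By the theorem of Clausen and James, a simple functor $G$ is $p$--restricted if and only if $\sigma G\neq0$. Both results are proved for functors in [T2].

Let ${\cal D}_a$ be the subcategory of the bounded derived category of $\pe_n$ generated by the simple objects $G\ot F^{(1)}$ with $\deg G\leq a$. We get the {\em Steinberg filtration}
\[\cdots\subset{\cal D}_{n-2p}\subset{\cal D}_{n-p}\subset{\cal D}_n,\]
which starts from zero and ends with the whole bounded derived category. For arbitrary $G\in\pe_a$ and $F\in\pe_d$ the functor $G\ot F^{(1)}$ lies in ${\cal D}_a$. It lies in ${\cal D}_{a-p}$ if $\sigma G=0$.

The following lemma is an easy instance of the cup product computations of Touz\'e [T2].

\begin{lem}
Let $G\in\pe_b$. The group $\Ext^*(I^{\ot a}\ot F'^{(1)},G\ot F^{(1)})$ vanishes if $b<a$. It also vanishes if $b>a$ and $G=I^{\ot b}$. If $b=a$, the tensor product identifies it with $\sigma G\ot\Ext^*(F'^{(1)},F^{(1)})$.
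\end{lem}
\proof For a functor $H$, let $\partial^aH(V)$ be the part of $H(V\oplus k^a)$ of weight $(1,\ldots,1)$ with respect to the torus of $k^a$. By Fact 2.1.3, $\partial^a$ is right adjoint to $I^{\ot a}\ot-$, also on Ext--groups. All weights of a twist are divisible by $p$. Hence $\partial^a(G\ot F^{(1)})=\partial^aG\ot F^{(1)}$. Now $\partial^aG=0$ for $b<a$, and $\partial^aG=\sigma G$ for $b=a$. The remaining case is Kuhn dual to the first one.\qed

We can now prove the main theorem. The case $a=0$ of parts 1 and 2 gives the statements of [C3, Th.~5.1].

\begin{theo}\mbox{}
\begin{enumerate}
\item The functor
\[\bigoplus_a\bC_a^{af}:\prod_{a+pd=n}\DP_{a,d}^{af}\ra\DP_n\]
is a full embedding. Its right adjoint $(\bK_a^{af})_a$ has a fully faithful right adjoint. Thus $\DP_n$ is a recollement of this product and the common kernel of the $\bK_a^{af}$.
\item For $n=pd$ we have $\bC_0^{af}\circ z^*\simeq\bC$ and $t^*\circ\bK_0^{af}\simeq\bK^r$. In general, for $G\in\pe_a$ and $F\in\pe_d$,
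\[\bC_a^{af}(k\Sigma_a\ot z^*F)\simeq I^{\ot a}\ot F^{(1)},\qquad\bK_a^{af}(G\ot F^{(1)})\simeq\sigma G\ot z^*F.\]
\item The functor $\bK_a^{af}$ vanishes on ${\cal D}_{a-p}$. It induces an equivalence between ${\cal D}_a/{\cal D}_{a-p}$ and the triangulated subcategory of $\DP_{a,d}^{af}$ generated by the objects $M\ot z^*F$, where $M$ is a finite dimensional $k\Sigma_a$--module and $F\in\pe_d$. In particular, the kernel in part 1 contains no nonzero object of ${\cal D}_n$.
\item For every partition $\la$ of $pd$, the object $\bK_0^{af}(S_\la)$ is isomorphic in $\DP_d^{af}$ to its cohomology. That is, it is an affine strict polynomial functor $M_\la$, with zero differential.
\item For every skew diagram $\la/\mu$ with $pd$ boxes, the functors $H^j(t^*\bK_0^{af}(S_{\la/\mu}))\in\pe_d$ are good, and
\[\sum_jq^j\,\big(H^j(t^*\bK_0^{af}(S_{\la/\mu})):S_\nu\big)=c^\nu_{\la/\mu}(q).\]
In particular, the graded character of $t^*M_\la$ is ${\cal G}_{\la/\emptyset}(q)$.
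\end{enumerate}
\end{theo}
\proof For part 1, note that $\bigoplus_aX_a$ is a finite complex of finite dimensional projective functors. Hence $(\bK_a^{af})_a$ commutes with infinite sums. By Lemma 5.1 there are no Ext--groups between $X_a$ and $X_b$ for $a\neq b$, and the map $k\Sigma_a\ot R\ra\Hom^\bullet(X_a,X_a)^{op}$ is a quasi--isomorphism. So the unit of the adjunction is invertible on the free module, and hence on all modules. The second right adjoint exists by Brown representability. It is fully faithful because, in an adjoint triple, one outer functor is fully faithful exactly when the other is.

For part 2, the quasi--isomorphisms of Theorem 4.5 are maps under $\Sc_d$. Hence $t^*\bK_0^{af}$ is $\Hom^\bullet(X,-)$ regarded as a complex of $\Sc_d$--modules, which is $\bK^r$. Passing to left adjoints gives $\bC_0^{af}z^*\simeq\bC$. By part 1 we then have $\bK_0^{af}(F^{(1)})\simeq z^*F$. The two displayed formulas now follow from the definition of $X_a$ and from Lemma 5.1.

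The vanishing in part 3 also follows from Lemma 5.1. Let ${\cal Q}={\cal D}_a/{\cal D}_{a-p}$. This category is generated by the objects $G\ot F^{(1)}$ with $G\in\pe_a$. Fix $F\in\pe_d$ and one such object $Y'=G'\ot F'^{(1)}$. To prove full faithfulness, it suffices to show that the maps
\[\theta^j_G:\Hom_{\cal Q}(G\ot F^{(1)},Y'[j])\ra\Hom(\sigma G\ot z^*F,\bK_a^{af}(Y')[j])\]
are bijective for all $G$ and $j$.

If $G$ is a sum of copies of $I^{\ot a}$, then $G\ot F^{(1)}$ lies in the image of $\bC_a^{af}$. It is therefore left orthogonal to ${\cal D}_{a-p}$, and $\theta^j_G$ is bijective by part 1.

For $j<0$ both sides vanish, whatever $G$ is. On the left, a morphism is represented by a roof $G\ot F^{(1)}\leftarrow Y\ra Y'[j]$, where the first arrow has its cone in ${\cal D}_{a-p}$. We may replace $Y$ by $\tau^{\leq0}Y$, and then the second arrow is zero. On the right, take projective resolutions of $\sigma G$ and $F$, and use the fact that $\bK_a^{af}(Y')$ lives in non--negative degrees.

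For general $G$, choose a map $G_0\ra G$ from a sum of copies of $I^{\ot a}$ which becomes surjective after applying $\sigma$. Let $G_1$ be its kernel. Its cokernel is killed by $\sigma$, so we have a distinguished triangle in ${\cal Q}$
\[G_1\ot F^{(1)}\ra G_0\ot F^{(1)}\ra G\ot F^{(1)}\ra.\]
Suppose that $\theta^{j-1}$ is bijective for all functors in $\pe_a$. The four lemma shows that $\theta_G^j$ is injective. This holds for all $G$, in particular for $G_1$. The five lemma then shows that $\theta_G^j$ is bijective. By induction on $j$, the functor $\bK_a^{af}$ is fully faithful on ${\cal Q}$.

Its image is as stated by part 2, because every $M$ is of the form $\sigma G$. An object of ${\cal D}_a$ killed by $\bK_a^{af}$ is zero in ${\cal Q}$, so it lies in ${\cal D}_{a-p}$. This gives the last claim of part 3.

Part 4 is the second statement of Theorem 4.5.

For part 5, adjunction and (\ref{skew}) give
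\[\Hom(W_\nu,\bK^r(S_{\la/\mu})[j])\simeq\Ext^j(W_\nu^{(1)},S_{\la/\mu})\simeq\Ext^j(W_\la,S_\mu\ot S_\nu^{(1)}).\]
By Fact 2.1.1, the last group is computed by Theorem 3.3 with $m\geq|\la|$. It vanishes unless $j\equiv\epsilon(\la,\mu)$, so Lemma 2.3 completes the proof.\qed

We obtain the formula from the Introduction, together with an analogue of the collapsing formula of Fact 2.1.4 in which the second argument is a Schur functor.

\begin{cor}
For all partitions $\la,\mu,\nu$,
\[\sum_jq^j\dim\Ext^j(W_\mu\ot W_\nu^{(1)},S_\la)=c^\nu_{\la/\mu}(q).\]
If $|\la|=pd$, then for all $F\in\pe_d$ there is an isomorphism, natural in $F$,
\[\Ext^i(F^{(1)},S_\la)\simeq\bigoplus_j\Ext^{i-j}(F,M_\la^j),\]
where $M_\la^j\in\pe_d$ is the part of $t^*M_\la$ of degree $j$.
\end{cor}
\proof The first formula follows from (\ref{skew}) and Theorem 3.3. By parts 2 and 4 of Theorem 5.2 we have $\bK^r(S_\la)\simeq\bigoplus_jM_\la^j[-j]$, which gives the second.\qed

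\section{Concluding remarks}
The role of the $p$--quotient predicted in [C3] can be read off from Theorem 5.2. If $\la$ has a nonempty $p$--core, there are no paths from $\emptyset$ to $\la$, and $M_\la=0$. If the core is empty and the quotient is $(\la^0,\ldots,\la^{p-1})$, then ${\cal G}_{\la/\emptyset}(1)=s_{\la^0}\cdots s_{\la^{p-1}}$ by [LLT]. So, when the grading is forgotten, $t^*M_\la$ has the same Schur factors as $S_{\la^0}\ot\cdots\ot S_{\la^{p-1}}$. The total dimension of $\Ext^*(W_\nu^{(1)},S_\la)$ is thus a Littlewood--Richardson coefficient. For a quotient consisting of one diagram, $M_\la$ is a shifted Schur functor, as in [C1]. We also note that Theorem 3.3 reproves the Schur positivity of ${\cal G}_{\la/\mu}$ for ribbons of prime length. This was established in [LT] and [GH] by Kazhdan--Lusztig theory.

We have treated only the first twist, and the parity statements cannot be extended to the second. Take $p=2$ and $\la=(2,2)$. There are two paths from $\emptyset$ to $\la$: the word $(1,2)$, of height $0$, and the word $(2,2)$, of height $2$. Hence $t^*M_\la=\Lambda^2\oplus S^2[-2]$. Since $\Ext^*(L,\Lambda^2)$ is one--dimensional in degree $1$ and $\Ext^*(L,S^2)$ is one--dimensional in degree $0$, Corollary 5.3 shows that $\Ext^*(I^{(2)},S_{(2,2)})$ is nonzero exactly in degrees $1$ and $2$.

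Three things are not proved here. First, for skew diagrams we determine the cohomology of $\bK_0^{af}(S_{\la/\mu})$, but we do not prove formality. Second, we do not give the presentation of $M_\la$ by symmetrizations and antisymmetrizations which is envisaged in [C3]. Third, we describe the layers of the Steinberg filtration, but not the way in which they are glued. A description of whole blocks is the subject of the conjecture of Kleshchev and Muth [KM, Conj.~7.58] on RoCK blocks of Schur algebras.

\end{document}
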